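# Weakly Nonlinear Gibbons–Tsarev Systems and Translation Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbons–Tsarev (GT) systems govern the hydrodynamic reductions of dispersionless integrable equations in three variables. We solve the classification problem of Odesskii and Sokolov for weakly nonlinear GT systems, those with no pole on the diagonal. The number of fields is arbitrary and the spectral curve may be reducible. Every such system is a quotient of the trivial one by a Lie algebra of affine symmetries, of dimension at most four for each branch of the curve. A complete invariant is given. We also prove that the standard simple pole is the only singularity a GT system can have on the diagonal. Under a mild condition, a system with branches of both kinds becomes a direct product after finitely many fields are added.

## Introduction

A quasilinear system in three independent variables is called integrable if it has sufficiently many hydrodynamic reductions [FK]. These are parametrized by the solutions of an overdetermined system of a kind first met by Gibbons and Tsarev [GT]. Odesskii and Sokolov defined GT systems in general and observed that many different equations share the same one. They made the classification of GT systems the first step of a programme for classifying integrable equations [OS1, Sec. 4]. The following is known:

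(a) the one-field GT systems that come from three-dimensional equations are classified [OS2, Prop. 1];

(b) systems attached to curves of genus 0, 1 and 2 are written explicitly [OS2];

(c) systems with a simple pole on the diagonal, called *non-degenerate*, have a geometric formulation, and there is one on the moduli space of curves of each genus [O];

(d) the "trivial" system, (1.6) below, has no pole. It underlies the dispersionless Hirota equation and many others [OS1, Sec. 3].

Odesskii and Sokolov call the pole-free case *weakly nonlinear*. They examine one further pole-free system and find it equivalent to the trivial one [OS1, Example 5]. In [O] this case is excluded by assumption, and [ALPG] generalizes the original system in another direction, to non-diagonalizable reductions. We know of no classification in the weakly nonlinear case, and of no earlier example inequivalent to (d).

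Here we give the complete local classification. Inequivalent examples do exist, and all of them are quotients of (d) by finite-dimensional Lie algebras. We show that each branch of the spectral curve is either weakly nonlinear or non-degenerate, and that branches of different kinds can be decoupled. We do not classify the non-degenerate factor, nor do we treat the later steps of the programme of [OS1].

The method comes from Stoyanov's classification of Poisson–Lie structures on the group of formal diffeomorphisms of the line [S]. There the structure is encoded in a two-point kernel $\varphi(p,q)$ satisfying a quadratic three-point equation. Expansion at the origin turns this equation into commutation relations between vector fields on the line, and these force $\varphi$ to have rank two. We observe that this equation is the GT equation with no fields and with a skew kernel, and we prove that finiteness of the rank survives when both restrictions are dropped. The recursions of [S] are replaced by a count of orders of vanishing.

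Two other ideas are borrowed. Lemma 4.3 is a version of the splitting theorem for Lie algebroids [F, BLM]. With no fields, relation (3.1) defines an $\mathcal O$-operator [K], and the link between such operators and affine actions is well known.

The paper is arranged as follows. Section 1 contains the definitions. Section 2 determines the possible singularities. Section 3 proves the finite rank theorem, and Section 4 the splitting theorem. Section 5 classifies the weakly nonlinear systems, and Section 6 gives examples.

## 1. Gibbons–Tsarev systems

We begin by writing the compatibility conditions as one functional equation. Everything is holomorphic and local, and neighbourhoods are shrunk when necessary.

Let $\Gamma$ be a disjoint union of $k$ discs, the *branches*. In [OS1, OS2] one has $k=1$; several branches occur when the dispersion curve is reducible. Let $U$ be a neighbourhood of $u_0\in\mathbb C^n$, $n\ge0$. Let $g(p,u)$ be a vector field on $U$ depending on $p\in\Gamma$, and let $f(p,q,u)$, $h(p,q,u)$ be holomorphic for $p\ne q$ in $\Gamma$. No growth condition is imposed at $p=q$. Consider the system
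$$\partial_iu=w_i\,g(p_i,u),\qquad \partial_ip_j=w_i\,f(p_i,p_j,u),\qquad \partial_iw_j=w_iw_j\,h(p_i,p_j,u),\qquad i\ne j, \tag{1.1}$$
where $\partial_i=\partial/\partial r^i$, $1\le i\le N$, $N\ge3$. If $g^1=1$, then $w_i=\partial_iu^1$, and this is the form used in [OS2].

Put $Z=\Gamma\times\mathbb C^*$, with coordinates $(q,y)$. We work with vector fields on $U\times Z$ of the form
$$v(u)+a(q,u)\,\partial_q+b(q,u)\,y\partial_y . \tag{1.2}$$
The *vertical part* $a\partial_q+by\partial_y$ is identified with the operator $a\partial_q+b$. This identification respects brackets. Set
$$X(p)=g(p)+T(p),\qquad T(p)=f(p,q)\,\partial_q+h(p,q)\,y\partial_y .$$
We write $f_{12}=f(p_1,p_2,u)$ and so on. A prime denotes the derivative in the spectral variable. For a function $\Phi(u,p_3,w_3)$, system (1.1) gives
$$\partial_1\partial_2\Phi=w_1w_2\bigl(X(p_1)X(p_2)+f_{12}X'(p_2)+h_{12}X(p_2)\bigr)\Phi .$$
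Hence (1.1) is compatible if and only if
$$[X(p_1),X(p_2)]+E(X)=0,\qquad E(G):=f_{12}G'(p_2)+h_{12}G(p_2)-f_{21}G'(p_1)-h_{21}G(p_1). \tag{1.3}$$

**Definition 1.1.** A *GT system* is a solution of (1.3) such that no $X(p)$ vanishes identically along a fibre $\{u\}\times Z$. (This is automatic if $g^1=1$.) An *equivalence* is a change of variables
$$(u,q,y)\mapsto(\mu(u),\ \pi(q,u),\ \rho(q,u)y), \tag{1.4}$$
applied to every pair $(p_i,w_i)$. A system is *transitive* if the vectors $g(p,u)$, $p\in\Gamma$, span $T_uU$.

Near a generic point the span of the $g(p,u)$ is a distribution, which is integrable by (1.3). Its first integrals are constant on all solutions of (1.1). Thus every system is generically a family of transitive ones.

*Remark.* Let $n=0$, $k=1$, $f=\varphi$, $h=-\partial_q\varphi$, with $\varphi$ skew. Then the $\partial_q$-component of (1.3) is, up to sign,
$$\varphi_{12}\,(\partial_{p_1}\varphi_{31}+\partial_{p_2}\varphi_{32})+\text{cyclic}=0,$$
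which is equation (4.4) of [S].

A *symmetry* is a holomorphic field $Y$ of the form (1.2) such that
$$[Y,X(p)]+a(p,u)X'(p)+b(p,u)X(p)=0\qquad\text{for all }p. \tag{1.5}$$
Equivalently, $Y$, acting on $u$ and on all pairs $(p_j,w_j)$, commutes with the $\partial_i$.

**Lemma 1.2.** *Let $\mathfrak s$ be a finite-dimensional Lie algebra of symmetries whose projection to $T_{u_0}U$ is injective. Let $U'\ni u_0$ be a submanifold of complementary dimension transversal to its orbits. For $u\in U'$ let $Y(p,u)\in\mathfrak s$ be the element for which $X^\flat(p)=X(p)-Y(p,u)$ is tangent to $U'\times Z$. Then $X^\flat$ satisfies (1.3). Different choices of $U'$ give equivalent systems.*

*Proof.* The $\partial_i$ preserve $\mathfrak s$-invariant functions. Restriction identifies invariant functions on $U\times Z^r$ with functions on $U'\times Z^r$, and under this identification $\partial_i$ acts by $w_iX^\flat(p_i)$. So $\partial_1\partial_2=\partial_2\partial_1$ gives (1.3) for $X^\flat$. Motion along the orbits identifies two slices by a map of the form (1.4). ∎

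We call $X^\flat$ the *quotient* by $\mathfrak s$.

**Lemma 1.3.** *A symmetry of a transitive system that vanishes along $\{u_0\}\times Z$ is zero.*

*Proof.* Suppose the components of $Y$ vanish to order $m\ge1$ in $u-u_0$. By (1.5), so do their derivatives along every $g(p)$. These fields span $TU$, so the components vanish to order $m+1$. ∎

The *translation system* of a curve $c:\Gamma\to\mathbb C^d\setminus\{0\}$ is
$$\partial_ix=w_i\,c(p_i),\qquad \partial_ip_j=\partial_iw_j=0 . \tag{1.6}$$
Its solutions $x=\sum_i x_i(r^i)$ are translation manifolds. The *product* of systems on $(U',\Gamma')$ and $(U'',\Gamma'')$ is the system on $(U'\times U'',\Gamma'\sqcup\Gamma'')$ in which $f$ and $h$ vanish between $\Gamma'$ and $\Gamma''$.

## 2. Singularities on the diagonal

The next theorem shows that there are exactly two kinds of branches.

**Theorem 2.1.** *Let $D$ be a branch of a GT system. Either $f$ and $h$ are holomorphic on $D\times D\times U$, or*
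$$f(p,q,u)=\frac{\nu(p,u)}{p-q}+\text{holomorphic}$$
*on $D\times D\times U$, with $\nu\not\equiv0$. In the second case, near any point where $\nu\neq0$, a rescaling of $y$ makes $\nu=1$. Then*
$$h(p,q)=2\,\partial_qf(p,q)\qquad\text{for all }p\in\Gamma,\ q\in D. \tag{2.1}$$

*Proof.* Suppose that $f$ does not extend to the diagonal; the argument is the same if $h$ does not. Some negative Laurent coefficient of $f$ in $p-q$ is a nonzero function of $(q,u)$. Hence there are $u_1$ and distinct $q_1,\dots,q_4\in D$ such that $G_i(p)=f(p,q_i,u)$ is singular at $q_i$ for $u=u_1$. These four functions are linearly independent. Choose $p_0\ne q_i$ where their Wronskian is nonzero. By (1.3), $-E(G_i)$ is a component of $[X(p_1),X(p_2)]$ at $q=q_i$. So $E(G_i)$ is holomorphic near $(p_1,p_2,u)=(p_0,p_0,u_1)$.

Divide the $G_i$ by $Q=(p-p_1)^2(p-p_2)^2$. The remainders are cubic polynomials, holomorphic in $(p_1,p_2,u)$. At $(p_0,p_0,u_1)$ they are the Taylor polynomials of the $G_i$, so they form a basis. Every polynomial $G$ in $p,p_1,p_2$ is therefore congruent modulo $Q$ to a combination of the $G_i$ with holomorphic coefficients. Since $E$ kills multiples of $Q$, the function $E(G)$ is holomorphic near this point.

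Put $t=p_1-p_2$ and $s=(p_1+p_2)/2$. Take for $G$ in turn $(p-p_1)^2(p-p_2)$, $(p-p_1)(p-p_2)$, $1$ and $p-s$. We find that
$$t^2f_{12},\qquad t(f_{12}+f_{21}),\qquad h_{12}-h_{21},\qquad f_{12}-f_{21}-\tfrac t2(h_{12}+h_{21})$$
are holomorphic there. They are then holomorphic along the whole diagonal, because their negative Laurent coefficients vanish on an open set.

The first two give $f_{12}=\nu(s,u)/t+$ holomorphic. Since $h_{12}+h_{21}$ is even in $t$, the last two give $h_{12}=2\nu(s,u)/t^2+$ holomorphic. In particular $\nu\not\equiv0$. Replacing $y$ by $\nu y$ makes the residue equal to 1.

Finally fix $p_2\in\Gamma$, and put $\phi(q)=f(p_2,q)$ and $\varepsilon=p_1-q$. The terms of the $\partial_q$-component of (1.3) that are singular at $\varepsilon=0$ are
$$\frac{\phi'(q)}{\varepsilon}-\frac{\phi(q)}{\varepsilon^2}+\frac{\phi(p_1)}{\varepsilon^2}-\frac{h_{21}}{\varepsilon}=\frac{2\phi'(p_1)-h_{21}}{\varepsilon}+\text{holomorphic}.$$
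This proves (2.1). ∎

The last computation is due to Odesskii [O, Prop. 4.1], who assumes a simple pole from the outset.

Branches of the first kind are called *weakly nonlinear*, and their union is denoted $\Gamma_0$. The others are *non-degenerate*, and their union is $\Gamma_1$. From now on we assume $\nu=1$ on $\Gamma_1$. Put $Z_0=\Gamma_0\times\mathbb C^*$.

## 3. The finite rank theorem

In this section we pass from the kernel to its Taylor coefficients.

Choose a base point in each branch $D_\beta$. Let $V_\beta$ be the space of finite combinations of derivatives at this point, viewed as functionals on functions on $\Gamma$. The *order* of $\xi\in V_\beta$ is the order of the highest derivative that occurs. Put $V=\bigoplus V_\beta$.

Applying $\xi\in V$ to $X(p)$ in the variable $p$ gives a field $X_\xi=g_\xi+T_\xi$. It is holomorphic except over the base points of $\Gamma_1$. For an operator $T$ we write $\xi T$ for the functional $\phi\mapsto\xi(T\phi)$.

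**Lemma 3.1.** *The span $\mathcal M$ of the $X_\xi$ over functions of $u$ is closed under brackets. If $\xi\in V_\beta$ and $\eta\in V_\gamma$, where $\beta\ne\gamma$ or $D_\beta$ is weakly nonlinear, then*
$$[X_\xi,X_\eta]=X_{\xi T_\eta-\eta T_\xi}. \tag{3.1}$$

*Proof.* For (3.1), apply $\xi$ in $p_1$ and $\eta$ in $p_2$ to (1.3). On a non-degenerate branch with base point $0$, the singular parts of $f$ and $h$ contribute to $E(G)$ the expression
$$\frac{G'(p_1)+G'(p_2)}{p_1-p_2}-2\,\frac{G(p_1)-G(p_2)}{(p_1-p_2)^2}.$$
For $G=p^m$ this is zero or a homogeneous polynomial of degree $m-2$. So each Taylor coefficient of $E(X)$ is a finite combination of the $X_\xi$. ∎

Let $V^0=\{\eta\in V: g_\eta(u_0)=0\}$. This subspace has codimension at most $n$. For $\eta\in V^0$ the field $X_\eta$ is tangent to the fibre over $u_0$. In the rest of this section $T_\eta$ is evaluated at $u_0$.

Let $K$ be the space of those $\kappa\in\bigoplus_{D_\beta\subset\Gamma_0}V_\beta$ for which $X_\kappa$ vanishes along this fibre. For $D_\beta\subset\Gamma_0$, let $F_\beta\neq0$ be the span of the functions
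$$p\mapsto g^a(p,u_0),\qquad p\mapsto f(p,q,u_0),\qquad p\mapsto h(p,q,u_0)\qquad(1\le a\le n,\ q\in\Gamma)$$
on $D_\beta$. Then $K\cap V_\beta$ is the annihilator of $F_\beta$.

**Lemma 3.2.** *One has $KT_\eta\subset K$ for all $\eta\in V^0$. If $F_\beta$ is finite-dimensional, then $T_\eta F_\beta\subset F_\beta$.*

*Proof.* Let $\kappa\in K$. The field $X_\kappa$ vanishes along the fibre and $X_\eta$ is tangent to it, so their bracket vanishes along the fibre. Also $T_\kappa=0$. Hence (3.1) gives $\kappa T_\eta\in K$. A finite-dimensional $F_\beta$ is the annihilator of $K\cap V_\beta$, and the second claim follows. ∎

**Theorem 3.3.** *For every weakly nonlinear branch, $F_\beta$ is finite-dimensional.*

The statement does not involve the base points, so we may choose them conveniently. Call a weakly nonlinear branch *infinite* if $F_\beta$ is infinite-dimensional. On such a branch take linearly independent $\phi_0,\phi_1,\ldots\in F_\beta$. Choose the base point outside the countable set of zeros of the Wronskians $W(\phi_0,\dots,\phi_m)$, $m\ge0$. Then
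$$K\cap V_\beta=0\qquad\text{for every infinite branch.} \tag{3.2}$$
The proof now rests on two lemmas. Let $B_\beta$ be the space of $\xi\in V_\beta\cap V^0$ for which $T_\xi$ is multiplication by a function $b_\xi$ on $\Gamma$.

**Lemma 3.4.** *If $D_\beta$ is weakly nonlinear, then $B_\beta$ has finite codimension in $V_\beta$.*

*Proof.* Fix any branch $D_\gamma$. Let $A_m$ be the space of vector fields $a\partial_q$ on $D_\gamma$ that are first-order parts of the $T_\xi$, for $\xi\in V_\beta\cap V^0$ of order at most $m$. Clearly $\dim A_{m+1}\le\dim A_m+1$.

If $\xi$ and $\eta$ are two such functionals, then $\xi T_\eta-\eta T_\xi$ has order at most $m+1$. It lies in $V^0$, since the bracket of two fields tangent to the fibre is tangent to it. So (3.1) gives $[A_m,A_m]\subset A_{m+1}$.

Take a basis of $A_m$ with distinct orders of vanishing $i_1<\dots<i_s$ at some point. The bracket of fields of orders $i\ne j$ has order exactly $i+j-1$. The sums
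$$i_1+i_2<\dots<i_1+i_s<i_2+i_s<\dots<i_{s-1}+i_s$$
take $2s-3$ values. Thus $2s-3\le s+1$, and $s\le4$ for every $m$. Since there are finitely many branches, the lemma follows. ∎

**Lemma 3.5.** *If $D_\beta$ is infinite, then $b_\xi=0$ on $D_\beta$ for all $\xi\in B_\beta$.*

*Proof.* Multiplication operators commute. So (3.1) and (3.2) give $\xi b_\eta=\eta b_\xi$ for $\xi,\eta\in B_\beta$. Suppose that $b_\eta\ne0$ on $D_\beta$, with a zero of order $l\ge0$ at the base point. If $\xi$ has order $m\ge l$, then $\xi b_\eta$ has order exactly $m-l$. On the other hand, the order of $\eta b_\xi$ is at most that of $\eta$. Hence orders in $B_\beta$ are bounded, contrary to Lemma 3.4. ∎

*Proof of Theorem 3.3.* Suppose that $D_\beta$ is infinite. By (3.2) the map $\xi\mapsto b_\xi$ is injective on the infinite-dimensional space $B_\beta$. So some $b_\xi$ is non-constant on some branch $D_\gamma$.

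This branch is weakly nonlinear, because on a non-degenerate branch (2.1) forces $b_\xi=0$. It is also infinite. Otherwise $b_\xi$ would preserve $F_\gamma$ by Lemma 3.2, would have an eigenvector there, and would be constant on $D_\gamma$.

For $\eta\in B_\gamma$, relation (3.1) gives $\xi b_\eta-\eta b_\xi\in K$. Compose with $b_\xi$. This preserves $K$ by Lemma 3.2, and it kills the first term by Lemma 3.5. We obtain
$$\eta\,b_\xi^2\in K\cap V_\gamma=0 .$$
But $B_\gamma$ contains functionals of arbitrarily large order, and for these $\eta b_\xi^2\neq0$. This contradiction proves the theorem. ∎

## 4. The splitting theorem

We now integrate the finite-dimensional structure just found. The base points are arbitrary again, and we work near them and near $u_0$.

**Theorem 4.1.** *Consider a transitive GT system. Assume either that $\Gamma=\Gamma_0$, or that on no weakly nonlinear branch are all the vectors $g(p,u_0)$ proportional. Then the system is equivalent to a quotient, by a finite-dimensional Lie algebra of symmetries, of the product of a non-degenerate system on $\Gamma_1$ and a translation system on $\Gamma_0$.*

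The non-degenerate factor need not be transitive. Let $\mathfrak r$ be the space of restrictions to $\{u_0\}\times Z_0$ of the fields $X_\eta$, $\eta\in V^0$. By Lemma 3.1 it is a Lie algebra.

**Lemma 4.2.** *The algebra $\mathfrak r$ is finite-dimensional.*

*Proof.* If $\Gamma=\Gamma_0$, then $\mathfrak r$ is an image of $V^0/K$, and $K$ has finite codimension by Theorem 3.3. In the other case $\dim F_\beta\ge2$ for every $D_\beta\subset\Gamma_0$. A first-order operator that kills two linearly independent functions is zero. So by Lemma 3.2, $\mathfrak r$ embeds in $\bigoplus\mathfrak{gl}(F_\beta)$. ∎

**Lemma 4.3.** *After an equivalence that is the identity over $u_0$, the restriction of $T(p)$ to $Z_0$ is an element $\ell(p,u)\in\mathfrak r$ for all $p$ and $u$.*

*Proof.* Restrict $\mathcal M$ to $U\times Z_0$ and take $u_0=0$. By transitivity there are $Y_a\in\mathcal M$ projecting to $\partial_a=\partial/\partial u^a$. Send $(s,e)$ to the image of $(0,e)$ under the time-one flow of $\sum s^aY_a$. This map has the form (1.4). In the resulting coordinates
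$$Y_a=\partial_a+P_a,\qquad \sum_a u^aP_a=0,$$
with $P_a$ vertical. In particular $P_a=0$ at $u=0$.

Call a vertical field *$m$-good* if its Taylor coefficients in $u$ of degree less than $m$ lie in $\mathfrak r$. The $P_a$ and all vertical $W\in\mathcal M$ are 1-good. Suppose they are $m$-good. The brackets $[Y_a,W]$ and $[Y_a,Y_b]$ are vertical elements of $\mathcal M$, so
$$\partial_aW=[Y_a,W]-[P_a,W],\qquad \partial_aP_b-\partial_bP_a=[Y_a,Y_b]-[P_a,P_b]$$
are $m$-good. The first identity shows that $W$ is $(m+1)$-good. Multiplying the second by $u^a$ and summing shows that $(1+\sum u^a\partial_a)P_b$ is $(m+1)$-good, and hence so is $P_b$.

Every element of $\mathcal M$ is a combination of the $Y_a$ plus a vertical element. So its vertical part has all Taylor coefficients in $\mathfrak r$. Since $\mathfrak r$ is finite-dimensional, the vertical part of each $X(p)$ lies in $\mathfrak r$. The equivalence also changes the parameter $(p,w)$, which does not affect this property. ∎

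**Lemma 4.4.** *The system is a quotient of a transitive system $\widehat X$, on a base $\widehat U$, whose coefficients $f(p,q)$ and $h(p,q)$ vanish for $q\in\Gamma_0$. The quotient is taken by a Lie algebra $\widehat{\mathfrak r}\cong\mathfrak r$. Its components along $Z_0$ do not depend on the point of $\widehat U$, and it acts faithfully on $Z_0$.*

*Proof.* Integrate $\mathfrak r$ to a local action of a local Lie group $R$ on $Z_0$. For $\ell\in\mathfrak r$, let $\ell^R$ be the right-invariant field on $R$ that is sent to $\ell$ by the maps $\gamma\mapsto\gamma e$. The correspondence $\ell\mapsto\ell^R$ preserves brackets. On $\widehat U=U\times R$ put
$$\widehat X(p)=X(p)+\ell(p,u)^R .$$
The $R$-component of (1.3) for $\widehat X$ is the image of the $Z_0$-component under $\ell\mapsto\ell^R$. So $\widehat X$ is a GT system. It is transitive at $(u_0,1)$ by the definition of $\mathfrak r$. The left-invariant fields on $R$ are symmetries, and the quotient with slice $U\times\{1\}$ is $X$.

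Now replace $e\in Z_0$ by $\gamma^{-1}e$. This is an equivalence. The new coordinate is constant along every $\widehat X(p)$, so $f=h=0$ for $q\in\Gamma_0$. The symmetry $\gamma\mapsto\gamma\delta$ now acts on $Z_0$ by $\delta^{-1}$, which gives the last assertion. ∎

*Proof of Theorem 4.1.* Consider (1.3) for $\widehat X$ with $p_1\in\Gamma_0$. Since $f_{21}=h_{21}=0$, it says exactly that $\widehat X(p_1)$ is a symmetry. If also $p_2\in\Gamma_0$, it says that $\widehat X(p_1)$ and $\widehat X(p_2)$ commute.

Thus the complex span $\mathfrak a$ of the fields $c(p):=\widehat X(p)$, $p\in\Gamma_0$, is an abelian Lie algebra of symmetries. By Lemma 1.3, restriction to one fibre is injective on $\mathfrak a$. By Theorem 3.3, $\mathfrak a$ is therefore finite-dimensional.

Form the product, on $\widehat U\times\mathfrak a$, of the system $\widehat X$ restricted to $\Gamma_1$ and the translation system of $c:\Gamma_0\to\mathfrak a$. For $A\in\mathfrak a$, let $\partial_A$ be the corresponding constant field on $\mathfrak a$. Then $\partial_A-A$ is a symmetry of the product.

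For $Y\in\widehat{\mathfrak r}$ and $p\in\Gamma_0$, equation (1.5) reads
$$[Y,c(p)]+a(p)c'(p)+b(p)c(p)=0,$$
with $a,b$ independent of the point of $\widehat U$. So $\operatorname{ad}Y$ preserves $\mathfrak a$. Let $\Lambda_Y$ be the linear vector field $x\mapsto-[Y,x]$ on $\mathfrak a$. Then $[\Lambda_Y,\partial_A]=\partial_{[Y,A]}$, so $Y+\Lambda_Y$ is also a symmetry of the product.

These symmetries form a Lie algebra $\widehat{\mathfrak r}\ltimes\mathfrak a$, and $U\times\{1\}\times\{0\}$ is a slice for it. To compute the quotient on $\Gamma_0$, first subtract $\partial_{c(p)}-c(p)$ from $\partial_{c(p)}$. This leaves $\widehat X(p)$. On $\Gamma_1$ we have $\widehat X(p)$ already. Since $\Lambda_Y$ vanishes at $x=0$, the remaining subtraction is that of Lemma 4.4, and it gives $X(p)$. ∎

## 5. Classification of weakly nonlinear systems

Throughout this section $\Gamma=\Gamma_0$.

**Definition 5.1.** An *affine datum* is a pair $(c,\mathfrak s)$ of the following kind. The image of the curve $c:\Gamma\to\mathbb C^d\setminus\{0\}$ spans $\mathbb C^d$. The Lie algebra $\mathfrak s$ consists of vector fields
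$$Y=(Ax+\tau)\cdot\partial_x+a(q)\partial_q+b(q)y\partial_y,\qquad Ac=ac'+bc, \tag{5.1}$$
and both maps $Y\mapsto\tau$ and $Y\mapsto(a,b)$ are injective. Isomorphisms of data are linear changes of $x$, together with changes $(q,y)\mapsto(\pi(q),\rho(q)y)$, that preserve $y\,c(q)$ and $\mathfrak s$.

The fields (5.1) are symmetries of (1.6), and the quotient is explicit. Let $U$ be a neighbourhood of $0$ in a linear complement to $\tau(\mathfrak s)$, so that $n=d-\dim\mathfrak s$. For given $(p,u)$ there is a unique $Y\in\mathfrak s$ with $c(p)-Au-\tau$ tangent to $U$. With this $Y$,
$$g(p,u)=c(p)-Au-\tau,\qquad f(p,q,u)=-a(q),\qquad h(p,q,u)=-b(q). \tag{5.2}$$

**Theorem 5.2.** *Formulae (5.2) give a bijection between isomorphism classes of germs of affine data and equivalence classes of germs of transitive weakly nonlinear GT systems.*

*Proof.* By Lemma 1.2, formulae (5.2) define a solution of (1.3). It is holomorphic on the diagonal, and it is transitive because $c$ spans $\mathbb C^d$. Isomorphic data give equivalent systems, since the choice of slice does not matter.

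Next we recover the datum from the system. Write a vector of $\mathbb C^d$ as $v+\tau(Y)$, with $v$ tangent to $U$, and put
$$J(v+\tau(Y))=v-a\partial_q-by\partial_y .$$
The linear map $J$ is injective, and $J(c(p))$ is the restriction of $X(p)$ to the fibre over $0$. In particular these restrictions are nonzero.

So $\mathbb C^d$ is the span of these restrictions, and $c$ is the tautological curve in it. The vertical elements of the span are the $J(\tau(Y))$, $Y\in\mathfrak s$. Such an element determines $\tau$, $a$ and $b$, and then $A$ by (5.1). This description is preserved by equivalences. Hence equivalent systems have isomorphic data.

Finally, take any transitive weakly nonlinear system, and let $\widehat X$ and $\mathfrak a$ be as in Section 4. Now $\mathfrak a$ consists of commuting vector fields on $\widehat U$. They span the tangent space at $(u_0,1)$, and by Lemma 1.3 no nonzero element of $\mathfrak a$ vanishes there. So there are coordinates $x$ on $\widehat U$, centred at this point, in which they are the constant fields. In these coordinates $\widehat X$ is the system (1.6).

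For $Y=v(x)+a(q)\partial_q+b(q)y\partial_y$ in $\widehat{\mathfrak r}$, equation (1.5) reads $\partial_{c(p)}v=a(p)c'(p)+b(p)c(p)$. Hence $v$ is affine and $Y$ has the form (5.1). The two injectivity conditions hold by Lemma 4.4. ∎

**Corollary 5.3.** *A transitive weakly nonlinear system is equivalent to a translation system if and only if, for every $q$, the functions $f(\cdot,q,u_0)$ and $h(\cdot,q,u_0)$ lie in the span of the components of $g(\cdot,u_0)$.*

*Proof.* By the description of $J$, the condition means that $d=n$, that is, $\mathfrak s=0$. ∎

In [OS1, Example 5] one has $g=(p,1)$, and $f,h$ are affine in $p$. This explains the equivalence found there.

**Corollary 5.4.** *Locally, every solution of (5.2) is obtained from*
$$p_i=\pi_i(r^i),\qquad w_i=\rho_i(r^i),\qquad x=x_0+\sum_i\int\rho_i(r^i)\,c(\pi_i(r^i))\,dr^i$$
*by moving $(x,p_i,w_i)$ to the slice with the local group of $\mathfrak s$. Here $\pi_i$ and $\rho_i$ are arbitrary functions.*

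*Proof.* A solution lifts to $\widehat X$, because the equations for the added fields are compatible. The displayed formulae are the general solution of (1.6). ∎

It remains to see which curves admit a nonzero $\mathfrak s$. We use Lie's theorem [Ol, Ch. 2]: near a generic point, in a suitable coordinate, a nonzero finite-dimensional Lie algebra of vector fields on a disc has the basis $\{\partial\}$, $\{\partial,q\partial\}$ or $\{\partial,q\partial,q^2\partial\}$.

**Theorem 5.5.** *For every affine datum, $\dim\mathfrak s\le4k$. If $k=1$, then near a generic point of $\Gamma$ the datum is isomorphic to one of the following.*

(i) *The curve $c$ is arbitrary and $\mathfrak s=0$.*

(ii) *The curve $c=(1,\bar c)$ is arbitrary and $\mathfrak s$ is generated by a dilation. The system is*
$$\partial_iu=w_i(\bar c(p_i)-u),\qquad \partial_ip_j=0,\qquad \partial_iw_j=-w_iw_j .$$

(iii) *The curve is $c(p)=e^{pA}c(0)$, and the operators $a\partial+b$ of $\mathfrak s$ span $\langle\partial\rangle$ or $\langle\partial,1\rangle$.*

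(iv) *The curve is $c(p)=(1,p,\dots,p^{d-1})$, and these operators lie in*
$$\mathfrak{gl}_2=\langle1,\ \partial,\ q\partial,\ q^2\partial-(d-1)q\rangle .$$

*Proof.* On each branch the operators $a\partial+b$ preserve the finite-dimensional space $F\ne0$ spanned by the components of $c$. A multiplication operator preserving $F$ is constant. By Lie's theorem, the image of $\mathfrak s$ on each branch therefore has dimension at most 4. This gives the bound.

Let $k=1$. If all $a$ vanish, we are in case (i) or (ii). In the latter we choose coordinates with $\tau=(1,0,\dots,0)$ and rescale the first component of $c$ to 1.

Otherwise take Lie's coordinate. Rescaling $y$ conjugates the operators by a function, so we may assume that $\partial$ is one of them. Then $c'=Ac$. If the vector field part is one-dimensional, this is case (iii).

If some $q\partial+b$ also occurs, then $[\partial,q\partial+b]-\partial=b'$ is a constant $\kappa$. After conjugation by $e^{\kappa q}$, the space $F$ is stable under $\partial$ and $q\partial$. Since $[\partial,q\partial]=\partial$, the operator $\partial$ is nilpotent on $F$. Hence $F$ is the space of polynomials of degree less than $d$.

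Here $d\ge\dim\mathfrak s\ge2$, so the algebra of all first-order operators preserving $F$ embeds in $\mathfrak{gl}(F)$. It has dimension at most 4 and contains the displayed $\mathfrak{gl}_2$, so it equals $\mathfrak{gl}_2$. ∎

*Remark.* For a nonzero convergent skew solution $\varphi$ of the equation of [S] one has $n=0$ and $b=-a'$. So the rank of $\varphi$ is $d=\dim\mathfrak s\le3$. Being even, it equals 2. This recovers the rank-two theorem of [S] for convergent series.

## 6. Examples

**Example 6.1.** Let $c=(1,p)$, and let $\mathfrak s$ be generated by $\partial_{x_0}+x_0\partial_{x_1}+\partial_q$. In the normalization of [OS2], system (5.2) becomes
$$\partial_ip_j=-\frac{\partial_iu}{p_i},\qquad \partial_i\partial_ju=-\frac{\partial_iu\,\partial_ju}{p_ip_j}.$$
By Corollary 5.3 this one-field system is not equivalent to a translation system.

**Example 6.2.** Let $\mathfrak{gl}_2$ act on binary forms of degree $d-1\ge4$, near a form with finite stabilizer. The quotient is a system with $d-4$ fields, which are the moduli of binary forms. So the bound 4 in Theorem 5.5 is attained.

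**Example 6.3.** By [OS2, Secs. 2, 4], a GT system gives rise to three-dimensional equations through functions $F(p,u)$, $G(p,u)$ satisfying
$$\frac{\partial_iF(p_j)}{F(p_i)-F(p_j)}=\frac{\partial_iG(p_j)}{G(p_i)-G(p_j)}. \tag{6.1}$$
Systems with $\mathfrak s\ne0$ can have nontrivial solutions of (6.1).

Let $x$ be an invertible $3\times3$ Hankel matrix. Put $\Theta(p)=(1,p,p^2)^{\mathsf T}$, $c(p)=\Theta(p)\Theta(p)^{\mathsf T}$ and $\Phi(q)=x^{-1}\Theta(q)$. Then
$$\partial_{c(p)}\Phi(q)=-\bigl(\Theta(p)^{\mathsf T}x^{-1}\Theta(q)\bigr)\,\Phi(p).$$
Hence $F=\Phi_2/\Phi_1$ and $G=\Phi_3/\Phi_1$ satisfy (6.1). They are invariant under dilations of $x$, so they descend to a four-field system of type (ii). By Theorem 5.2 this system is not equivalent to a translation system.

**Example 6.4.** The hypothesis of Theorem 4.1 cannot be omitted. Take two disjoint discs $D_1,D_2\subset\mathbb C$ and fields $u,v$. For $p\in D_2$ put $X(p)=\partial_v$. For $p\in D_1$ put $g=\partial_u$ and $f=1/(p-q)$ for all $q$. Put $h=2/(p-q)^2$ for $q\in D_1$, and $h=0$ for $q\in D_2$.

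This is the system of [GT] with a passive branch added, and it satisfies (1.3). Its kernel $f$ has infinite rank on $D_1\times D_2$. For a quotient as in Theorem 4.1 this rank is finite, and finiteness is preserved by equivalences.
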